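# Particle–Antiparticle Mixing in the Spin-1/2 Feshbach–Villars Formalism: A Sharp Law in Curved Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give the exact Feshbach–Villars (FV) Hamiltonian of a Dirac particle in an arbitrary time-dependent metric and electromagnetic field, and determine what controls the mixing of its particle and antiparticle sectors. A recent proposal assigns this role to an operator Y built from the ADM shift. We prove that the controlling quantity is the shear σ of the time slices. On a closed slice, in any state with the short-distance structure of a vacuum, the number of FV quanta below a cutoff Λ grows as $(\ln\Lambda/64\pi)\int|\sigma|^2$ in (1+2) dimensions and as $(\Lambda/40\pi^2)\int|\sigma|^2$ in (1+3) dimensions. It is finite if and only if σ = 0. We extend the law to the instantaneous Hamiltonian of any observer field, with any matrix potential added. The least divergent choice is a minimal-distortion shift, and the remaining obstruction is a transverse-traceless tensor. We also obtain a necessary and sufficient condition for unitary evolution in Fock space. The mixing is computed in closed form for a spinning cosmic string, where it can be removed, and for a growing screw dislocation, where Y = 0 and it cannot.

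## I. Introduction

The Feshbach–Villars construction turns a second-order wave equation into a Schrödinger equation for two components, associated with particles and antiparticles [1]. Its spin-1/2 version in flat spacetime is due to Robson and Staudte [2], and Siahaan has recently treated higher spin [3]. Silenko developed the scalar theory in curved spacetime [4].

Boumali [5] carried the construction over to spinors in curved spacetime and applied it to cosmic strings. As that paper points out, its spectra must agree with those of the Dirac equation. Its main claims are structural: a Hamiltonian with a conserved inner product, and an operator Y, determined by the shift, that diagnoses particle–antiparticle mixing. The amount of mixing is neither defined nor computed there.

Much is known about mixing in other formulations. Parker studied spin-1/2 pair creation in isotropic universes [6]. The role of anisotropy, and the infinite particle densities that Hamiltonian diagonalization can produce, go back to Refs. [7,8]. Unitarity criteria exist for Dirac fields in homogeneous cosmologies [9], for scalar fields between curved slices of Minkowski space [10], and for Dirac fields in electromagnetic potentials [11]. In a general spacetime, Hollands noted that the instantaneous ground state fails to be a Hadamard state [12]. Bär and Strohmaier proved that the part of the evolution that exchanges positive and negative energies is compact [13]. The work closest to ours is that of Gérard and Stoskopf [14] and of Capoferri and Murro [15], who construct pseudodifferential projectors that follow the evolution. A related comparison of projectors for elliptic boundary problems appears in Ref. [16]. To our knowledge, none of these works determines when the particle number is finite on a general slice, or how fast it diverges.

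Our objective is to answer both questions without any symmetry assumption. The contributions are the following.

- An exact curved-spacetime FV Hamiltonian, with its conserved form and a unique normalization of its two sectors (Secs. IV A and IV B).
- The ultraviolet law for the number of quanta, with explicit constants, and a necessary and sufficient condition for this number to be finite (Theorem 1).
- The minimum of the divergence over all observer fields and matrix potentials (Theorem 2).
- A necessary and sufficient condition for the evolution to be unitary between the instantaneous Fock spaces (Theorem 3).

The first item adapts known constructions [1,2,4]. The three theorems are the main results.

Section II recalls the flat theory, and Sec. III puts the Dirac equation in Hamiltonian form. Section IV develops the FV formalism and states the theorems. Section V treats cosmic strings, and Sec. VI discusses the scope of the results. The longer proofs are in the appendices.

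## II. Review of the Feshbach–Villars Construction in Flat Spacetime

We set $\hbar=c=1$ and use the signature $(+,-,\dots,-)$. A solution ψ of the squared Dirac equation is split according to

$$\psi=\phi+\chi,\qquad (i\partial_t-qA_t)\psi=m(\phi-\chi).\tag{1}$$

The pair $\Psi=(\phi,\chi)^T$ obeys a Schrödinger equation with conserved metric $\tau_3\otimes\gamma^0$, where the Pauli matrices $\tau_i$ act on the pair [2,3].

The component χ in Eq. (1) does not yet measure antiparticle content. A free wave of positive energy $E$ has $\chi=\frac{m-E}{m+E}\phi$, which is nonzero unless the particle is at rest. The sectors separate when $m$ is replaced by $\sqrt{p^2+m^2}$, which is equivalent, up to normalization, to the free-particle representation of Ref. [1]. We will need the curved-space version of this step.

## III. Hamiltonian Form of the Dirac Equation for an Arbitrary Observer Field

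Let the spacetime be $I\times\Sigma$, where $I$ is an interval and Σ is a closed spin manifold of dimension $d=2$ or $3$. Spinors have $s=2^{d-1}$ components. All background fields are smooth and may depend on time. The metric is

$$ds^2=N^2dt^2-h_{ij}(dx^i+N^idt)(dx^j+N^jdt).\tag{2}$$

Let $n$ be the future unit normal, $D$ the Levi-Civita connection of $h$, and $dV$ its volume element. The extrinsic curvature, its trace and the shear are

$$K_{ij}=\frac{\partial_th_{ij}-D_iN_j-D_jN_i}{2N},\qquad K=h^{ij}K_{ij},\qquad \sigma_{ij}=K_{ij}-\frac Kd\,h_{ij}.\tag{3}$$

We use tetrads $(n,e_a)$ adapted to the slices and write $c(w)=\gamma^0\gamma^aw_a$ for a spatial vector $w$. The matrix $c(w)$ is Hermitian, anticommutes with $\gamma^0$, and satisfies $c(w)^2=|w|^2$. Separating the boost part of the spin connection gives the spinorial Gauss formula [17],

$$\mathcal D_a=\nabla_a+\tfrac12K_{ab}\,c(e_b),\qquad \mathcal D_n=\nabla_n+\tfrac12c(D\ln N).\tag{4}$$

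Here ∇ contains the rotation part of the connection and the gauge term $iqA$. Multiplying $(i\gamma^\mu\mathcal D_\mu-m)\psi=0$ by $\gamma^0$ gives

$$T\psi=L\psi,\qquad T=i\left(\mathcal D_n+\tfrac12K\right),\qquad L=-ic(e_a)\nabla_a+m\gamma^0.\tag{5}$$

The operator $L$ is elliptic and self-adjoint for $\langle\psi_1,\psi_2\rangle=\int\psi_1^\dagger\psi_2\,dV$, and $L^2\ge m^2$.

A Hamiltonian requires a direction of time flow. We call $X=Nn+v$ an *observer field*, where $v$ is any vector field tangent to the slices. Its *distortion* is

$$S=\sigma+N^{-1}D^\circ v,\qquad (D^\circ v)_{ij}=\tfrac12(D_iv_j+D_jv_i)-\tfrac1d\,h_{ij}D_kv^k.\tag{6}$$

Choose coordinates in which $X=\partial_t$, so that the shift equals $v$, and transport the spatial frame without rotation:

$$\partial_te_a=-\Theta_{ab}e_b,\qquad \Theta_{ab}=\tfrac12(\partial_th)(e_a,e_b).\tag{7}$$

By Eq. (3), the trace-free part of Θ is $NS$. Two frames obeying Eq. (7) differ by a time-independent rotation. The components $u=(\det h)^{1/4}\psi$ therefore lie in one fixed Hilbert space, and Eq. (5) becomes

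$$i\partial_tu=H_v(t)u,\qquad \text{with principal symbol}\quad Nc(\xi)-v\cdot\xi.\tag{8}$$

Conservation of the Dirac current makes $H_v$ symmetric. The propagator $U(t,t')$ of this symmetric hyperbolic system is unitary and preserves every Sobolev space. For $v=0$ we have $\nabla_t=\partial_t+iqA_t$ and $NK/2=\partial_t\ln(\det h)^{1/4}$, so that

$$H_0=NL-\tfrac i2c(DN)+qA_t=\tfrac12\{N,L\}+qA_t.\tag{9}$$

## IV. The Feshbach–Villars Formalism and Its Mixing Law

### A. Hamiltonian, inner product and Dirac subspace

Applying $i\gamma^\mu\mathcal D_\mu+m$ to the Dirac equation gives

$$(\Box+\mathcal E+m^2)\psi=0,\qquad \mathcal E=\tfrac12\gamma^\mu\gamma^\nu[\mathcal D_\mu,\mathcal D_\nu].\tag{10}$$

The matrix $\mathcal E$ contains the Ricci scalar and the Pauli term, and it is self-adjoint for the pairing $\bar\psi\psi$. Since $g^{\mu\nu}=n^\mu n^\nu-h^{\mu\nu}$ and $\operatorname{div}n=K$,

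$$\Box=(\mathcal D_n+K)\mathcal D_n-\Delta_N,\qquad \Delta_N=\frac1{N\sqrt h}\,\mathcal D_i\,N\sqrt h\,h^{ij}\mathcal D_j .$$

Completing the square in $\mathcal D_n$ turns Eq. (10) into

$$T^2\psi=W\psi,\qquad W=-\Delta_N+\mathcal E+m^2-\tfrac12n^\mu\partial_\mu K-\tfrac14K^2.\tag{11}$$

For any constant $\mu>0$, define

$$\psi=\phi+\chi,\qquad T\psi=\mu(\phi-\chi).\tag{12}$$

Then $T(\phi-\chi)=W\psi/\mu$. Write $\mathcal D_t=\partial_t+\Gamma_t$ and $NT=i(\mathcal D_t+\mathrm Y)$, where $\mathrm Y=-N^i\mathcal D_i+NK/2$. Adding and subtracting the two first-order equations gives $i\partial_t\Psi=\mathcal H\Psi$ with

$$\mathcal H=-i(\Gamma_t+\mathrm Y)+N\left[\mu\tau_3+(\tau_3+i\tau_2)\frac{W-\mu^2}{2\mu}\right].\tag{13}$$

This holds without approximation, including for $m=0$. Our Y differs from that of Ref. [5] by a scalar function, and the two coincide in every example of Sec. V.

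By Eq. (10), the current $\operatorname{Re}(i\bar\psi\mathcal D_\mu\psi)$ is conserved. Its charge, divided by μ, is

$$\mu^{-1}\operatorname{Re}\langle\psi,\gamma^0T\psi\rangle=\langle\Psi,(\tau_3\otimes\gamma^0)\Psi\rangle.\tag{14}$$

The Dirac subspace is defined by

$$\mu(\phi-\chi)=L(\phi+\chi).\tag{15}$$

This constraint propagates. Indeed, $\gamma^0(T-L)\psi$ solves the Dirac equation of mass $-m$, so it vanishes if it does initially. On the subspace (15), the identity $\{\gamma^0,L\}=2m$ shows that the charge (14) equals $(m/\mu)\|\psi\|^2$.

The factor $\gamma^0$ in Eq. (14) is necessary. The metric $\tau_3\otimes\mathbb I$ used in Ref. [5] gives $\mu^{-1}\langle\psi,L\psi\rangle$ on Dirac solutions. This is proportional to the kinetic energy, which changes in an electric field even in flat spacetime.

### B. Particle and antiparticle sectors

Take $m\neq0$ and replace μ in Eq. (12) by a positive invertible operator $M(t)$. On Dirac solutions $\phi-\chi=M^{-1}L\psi$, and hence

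$$\|\phi\|^2+\|\chi\|^2=\tfrac12\left(\|\psi\|^2+\|M^{-1}L\psi\|^2\right).$$

The two sectors share the total probability $\|\psi\|^2$, for every ψ, exactly when $M^{-2}=L^{-2}$. Thus $M=|L|$ is the only possible normalization, and it gives

$$\phi=P_L\psi,\qquad \chi=(1-P_L)\psi,\qquad P_L=\mathbf 1_{(0,\infty)}(L).\tag{16}$$

For $m=0$ we take Eq. (16) as the definition. We call $P_L$ the *FV splitting*.

To compare it with other notions of particle, let $\mathrm{OP}^k$ denote the classical pseudodifferential operators of order $k$ on Σ, and put

$$\omega=\xi/|\xi|,\qquad \hat c=c(\omega),\qquad p=\tfrac12(1+\hat c).$$

Given a Hermitian matrix field $B$, a *$(v,B)$-splitting* at time $t$ is an orthogonal projector $P\in\mathrm{OP}^0$ with principal symbol $p$ such that

$$[H_v(t)+B,\;P]\in\mathrm{OP}^{-1}.\tag{17}$$

Such projectors exist for all $v$ and $B$ (Appendix A). There are two main examples. Both use the fact that the positive spectral projector of a self-adjoint elliptic differential operator lies in $\mathrm{OP}^0$, with the positive spectral projector of the symbol as its principal symbol [18].

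1. If $X$ is timelike, the positive spectral projector of $H_v+B$ is a $(v,B)$-splitting. This covers Hamiltonian diagonalization. The term $B$ allows for omitted potentials and for the dependence of the Hamiltonian on the rotation of the frame [19].

2. The FV splitting is a $(0,0)$-splitting. By Eq. (9), $[H_0,P_L]=\frac12\{L,[N,P_L]\}$ modulo $\mathrm{OP}^{-1}$. The leading symbol of $[N,P_L]$ is $i\,\partial_xN\cdot\partial_\xi p$, which anticommutes with $c(\xi)$ because $\hat c^2=1$. The term of order zero therefore vanishes.

### C. The mixing law

A state of the quantized field has a two-point function $\langle\hat\psi(u_1)\hat\psi(u_2)^*\rangle=\langle u_1,Cu_2\rangle$, with $0\le C\le1$ and $i\partial_tC=[H_v,C]$. We call the state *regular* if $C(t)$ is a smooth family in $\mathrm{OP}^0$ with principal symbol $p$, and $C^2-C$ is smoothing.

This is the pseudodifferential form of the Hadamard condition [14,15], but only the definition just given is used below. It does not depend on $X$, since changing $X$ conjugates $C$ by unitary bundle maps. Regular states always exist. They include the in-vacuum of any background that is initially stationary with respect to a timelike $X$ (Appendix A).

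Relative to a splitting $P$, the occupation numbers of particles and antiparticles are the eigenvalues of

$$\mathfrak n=P(1-C)P+(1-P)C(1-P)=(C-P)^2+C-C^2.\tag{18}$$

For a smooth real window function $f$ on Σ, the number of quanta below a cutoff Λ is

$$\mathcal N_f(\Lambda)=\operatorname{Tr}(E_\Lambda f\,\mathfrak n\,fE_\Lambda),\qquad E_\Lambda=\mathbf 1_{[0,\Lambda]}(|L|).$$

Finally, set

$$w=S\omega-(\omega\cdot S\omega)\,\omega,\qquad B_\perp=\tfrac12(B-\hat cB\hat c).$$

We call $B$ *inert* if it commutes with every $c(e_a)$. This means that $B$ is scalar for $d=2$, and a combination of $1$ and $\gamma^5$ for $d=3$.

**Theorem 1.** *Let $C$ be regular and let $P$ be a $(v,B)$-splitting.*

*(a) The difference $C-P$ lies in $\mathrm{OP}^{-1}$ and has principal symbol*

$$\mathsf r=-\frac1{4|\xi|}\left[i\hat c\,c(w)+\frac2NB_\perp\right].\tag{19}$$

*(b) Put $\Lambda_2=\ln\Lambda$ and $\Lambda_3=\Lambda$. As $\Lambda\to\infty$,*

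$$\mathcal N_f(\Lambda)=\Lambda_d\int_\Sigma f^2\varrho\,dV+o(\Lambda_d),\tag{20}$$

$$\varrho=\kappa_d\,|S|^2+\frac1{4(2\pi)^dN^2}\int_{|\omega|=1}\operatorname{tr}B_\perp^2\,d\omega,\qquad \kappa_2=\frac1{64\pi},\quad\kappa_3=\frac1{40\pi^2},\tag{21}$$

*where $|S|^2=S_{ij}S^{ij}$.*

*(c) The total number $\operatorname{Tr}\mathfrak n$ is finite if and only if $S=0$ on the slice and $B$ is inert.*

*(d) For inert $B$, the occupation numbers $\nu_1\ge\nu_2\ge\dots$ satisfy*

$$\lim_{j\to\infty}j\,\nu_j^{d/2}=\frac{s}{d\,(8\pi)^d}\int_\Sigma\int_{|\omega|=1}|w|^d\,d\omega\,dV.\tag{22}$$

The proof is in Appendix B. For the FV splitting, $S=\sigma$ and $B=0$. The number of FV quanta is therefore finite exactly on shear-free slices, and its leading divergence does not depend on the mass, the electromagnetic field or the state.

Equation (22) expresses the law without a cutoff. In (1+2) dimensions it reads $j\nu_j\to(128\pi)^{-1}\int|\sigma|^2dV$, and the integral is the conformally invariant Willmore-type energy of the slice.

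Appendix B uses only the first-order equation. Theorem 1 and the two theorems below thus remain true when a smooth Hermitian matrix potential is added to $L$, such as an oscillator coupling or axial torsion.

### D. The optimal observer field

Equation (21) has no cross term between $S$ and $B$, so no matrix potential can cancel the shear. A change of observers can cancel part of it.

**Theorem 2.** *On each slice there is a smooth vector field $v_*$, unique up to conformal Killing fields, whose distortion $S_*$ satisfies $D^i(N^{-1}S_{*ij})=0$. For every $(v,B)$-splitting,*

$$\int_\Sigma\varrho\,dV\;\ge\;\kappa_d\int_\Sigma|S_*|^2\,dV,\tag{23}$$

*with equality exactly when $D^\circ(v-v_*)=0$ and $B$ is inert. Some splitting of this class gives a finite particle number if and only if $S_*=0$.*

*Proof.* The symbol of $D^\circ$ is injective, since its value on $v$ has squared norm $\frac12|\xi|^2|v|^2+(\frac12-\frac1d)(\xi\cdot v)^2$. Hence $D^{\circ*}N^{-2}D^\circ$ is elliptic and self-adjoint, with kernel $\ker D^\circ$. The vector field $D^{\circ*}(N^{-1}\sigma)$ is orthogonal to this kernel, so

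$$D^{\circ*}N^{-2}D^\circ v_*=-D^{\circ*}(N^{-1}\sigma)$$

has a smooth solution, unique modulo the kernel. This is the stated divergence condition. It makes $S_*$ orthogonal to every $N^{-1}D^\circ v$, and therefore

$$\|S\|^2=\|S_*\|^2+\|N^{-1}D^\circ(v-v_*)\|^2 .$$

The assertions follow from Theorem 1. ∎

The decomposition used here is York's, and for constant lapse $v_*$ is the minimal-distortion shift of Smarr and York [20]. Theorem 2 shows that this classical gauge condition minimizes the leading divergence of the particle number. The obstruction $N^{-1}S_*$ is transverse and traceless. It vanishes exactly when $\partial_th$ is the sum of an infinitesimal diffeomorphism and a Weyl rescaling.

### E. Unitary evolution

Fix an observer field, and let $P_1,P_2$ be splittings at times $t_1,t_2$ with potentials $B_1,B_2$. By the Shale–Stinespring theorem [21], $U=U(t_2,t_1)$ is implemented by a unitary map between the two Fock spaces if and only if

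$$P_2-UP_1U^*\quad\text{is Hilbert–Schmidt.}\tag{24}$$

Let $\Phi_\pm$ be the maps from $t_1$ to $t_2$ generated on the cosphere bundle by the Hamiltonians $\lambda_\pm=\pm N|\xi|-v\cdot\xi$. They describe light rays leaving a point in opposite directions. The velocities of these rays differ by $2N\omega$, so by compactness $\Phi_+\ne\Phi_-$ everywhere when $t_2-t_1$ is small and nonzero.

**Theorem 3.** *Suppose that $\Phi_+\neq\Phi_-$ on a dense set. Then condition (24) holds if and only if, at both $t_1$ and $t_2$, the distortion vanishes and $B$ is inert.*

*Consequently, for any background and any family of $(v,B)$-splittings, the evolution is implementable between all pairs of times if and only if $B$ is always inert and the conformal class of $h(t)$ is constant along $X$.*

The proof is in Appendix C. On a flat torus, the choice $v=0$, $B=-q\,c(A)$ removes the vector potential from the splitting, and the criterion becomes Ruijsenaars' condition that the spatial potential vanish [11]. Theorem 3 supplies the gravitational counterpart of that condition.

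## V. Applications to Cosmic Strings

We consider the line element of Ref. [5],

$$ds^2=(dt+a\,d\varphi)^2-dr^2-\alpha^2r^2d\varphi^2-(dz+\beta\,d\varphi)^2,\tag{25}$$

where α is the conical parameter, $a$ the rotation parameter and β the screw dislocation. For $d=2$ the last term is omitted. For $d=3$ we give $z$ the period ℓ.

We work on an annulus $r_1\le r\le r_2$ with $r_1>|a|/\alpha$, where the slices are spacelike, and take $f$ supported inside it. To apply Sec. IV, we extend the lapse, shift and spatial metric smoothly to a torus, keeping $\partial_t$ timelike and keeping stationary data stationary. The density (21) is local, so its value on the annulus does not depend on the extension.

### A. Static string in rotating coordinates

Set $a=\beta=0$ and replace φ by $\varphi+\Omega t$, with $|\Omega|\alpha r_2<1$. The shift becomes $\Omega\,\partial_\varphi$, and $\mathrm Y=-\Omega\mathcal D_\varphi\ne0$. The shift is a Killing field of $h$, however, so $K_{ij}=0$ and $\varrho=0$ for the FV splitting. A nonzero Y need not signal any mixing.

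### B. Spinning string with a screw dislocation

Put $\Delta=\alpha^2r^2-a^2$. Comparing Eqs. (25) and (2) gives

$$h=dr^2+\Delta\,d\varphi^2+(dz+\beta\,d\varphi)^2,\qquad N=\frac{\alpha r}{\sqrt\Delta},\qquad N^i\partial_i=F(r)\,(\partial_\varphi-\beta\partial_z),\tag{26}$$

with $F=-a/\Delta$. The field $\partial_\varphi-\beta\partial_z$ is Killing, with dual form $\Delta\,d\varphi$. In the coframe $(dr,\sqrt\Delta\,d\varphi,dz+\beta\,d\varphi)$, the only independent nonzero component of $K_{ab}$ is therefore $K_{12}=-F'\sqrt\Delta/(2N)=-a\alpha/\Delta$. For the FV splitting,

$$\varrho=\frac{2\kappa_d\,a^2\alpha^2}{(\alpha^2r^2-a^2)^2}.\tag{27}$$

Using $N'=-\alpha a^2\Delta^{-3/2}$, the integral over the annulus is

$$\int\varrho\,dV=\big[N(r_1)-N(r_2)\big]\times\begin{cases}\alpha/16,&d=2,\\[2pt] \alpha\ell/(10\pi),&d=3.\end{cases}\tag{28}$$

A constant dislocation does not contribute. The coefficient diverges as $r_1$ approaches $|a|/\alpha$, where the slices become null.

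*Comparison with the energy splitting.* The observer field $X=\partial_t$ has $S=0$, and its ground state has $\mathfrak n=0$ for its own splitting. The same state contains infinitely many FV quanta whenever $a\ne0$. Frame dragging thus mixes the FV sectors, as Ref. [5] suggested, but it does so through the differential rotation $F'$ and not through the shift $F$ itself. This mixing is removable, because $S_*=0$.

### C. Growing screw dislocation

Now let $d=3$, $a=0$ and $\beta=\beta(t)$, regarded as a prescribed background. The lapse is 1, the shift vanishes and $K=0$, so $\mathrm Y=0$. The shear has the single independent component $\sigma_{23}=\dot\beta/(2\alpha r)$.

At fixed time the metric $h$ is locally Euclidean, and $e_2,e_3$ are the azimuthal and axial unit vectors of cylindrical coordinates. Any radial function times $e_2\otimes e_3+e_3\otimes e_2$ is then divergence-free. For radial $f$, integration by parts gives $\int f^2\sigma^{ij}(D^\circ v)_{ij}\,dV=0$ for every $v$. Hence $\int f^2|S|^2dV\ge\int f^2|\sigma|^2dV$, and every $(v,B)$-splitting satisfies

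$$\lim_{\Lambda\to\infty}\frac{\mathcal N_f(\Lambda)}{\Lambda}\;\ge\;\frac{\ell\,\dot\beta^2}{40\pi\alpha}\int f(r)^2\,\frac{dr}{r}.\tag{29}$$

The FV splitting attains equality.

*Comparison with the spinning string.* Here Y vanishes, yet the particle number is infinite while $\dot\beta\neq0$. No observer field or matrix potential makes it finite.

## VI. Discussion and Conclusion

We have replaced the qualitative criterion $\mathrm Y\ne0$ by an asymptotic law for particle–antiparticle mixing. The examples show that a nonzero Y is neither necessary nor sufficient for mixing. The shear determines the leading FV occupation numbers, and its transverse-traceless part determines what no change of observers can remove. The same geometry decides whether the evolution is unitary in Fock space.

The results have a definite scope. They concern smooth backgrounds with closed slices, and the string examples say nothing about the core or about spatial infinity. The lower bound (23) applies to splittings obeying Eq. (17). A nonlocal splitting adapted to the evolution, such as the projector $Q$ of Appendix A, avoids the divergence. The divergence is therefore a property of the instantaneous particle concept, and it does not imply an infinite renormalized stress tensor.

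Natural further problems are to include boundaries and conical singularities, and to compute the next order on shear-free slices.

## Appendix A: Existence of Regular States and Splittings

The following iteration is the adiabatic construction of Refs. [14,15]. We include it because we need arbitrary $v$ and both values of $d$.

Let $\delta Z=i\partial_tZ-[H_v,Z]$. This is a derivation that raises the order by at most one. If $Z\in\mathrm{OP}^k$ has principal symbol $z$, the symbol of $\delta Z$ at order $k+1$ is $-N|\xi|[\hat c,z]$.

**Iteration.** Suppose that Π is a smooth self-adjoint family with principal symbol $p$, and that

$$G=\Pi^2-\Pi\in\mathrm{OP}^{-k-1},\qquad \delta\Pi\in\mathrm{OP}^{-k}.$$

Any self-adjoint quantization of $p$ satisfies this with $k=0$.

Set $\Pi'=\Pi+(1-2\Pi)G$. Then $\Pi'^2-\Pi'=4G^3-3G^2\in\mathrm{OP}^{-k-2}$. Also $\delta\Pi'\in\mathrm{OP}^{-k}$, because Π′ is a polynomial in Π. Let $e$ be the symbol of $\delta\Pi'$ at order $-k$; it is anti-Hermitian. Since $\delta(\Pi'^2-\Pi')\in\mathrm{OP}^{-k-1}$, we have $ep+pe=e$, so $e$ anticommutes with $\hat c$.

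It follows that $z=\hat ce/(2N|\xi|)$ is Hermitian and anticommutes with $\hat c$. Choose a self-adjoint $Z\in\mathrm{OP}^{-k-1}$ with this symbol. Then

$$e-N|\xi|[\hat c,z]=0,\qquad pz+zp-z=0,$$

so $\Pi'+Z$ satisfies the hypothesis with $k+1$ in place of $k$. Asymptotic summation gives a family Π for which $\Pi^2-\Pi$ and $\delta\Pi$ are smoothing.

**Uniqueness.** Suppose two such families differ by an operator of order $-k\le-1$ with symbol $y$. The projector condition gives $\{\hat c,y\}=0$, and the evolution equation gives $[\hat c,y]=0$. Thus $y=0$, and by induction the difference is smoothing.

**Exact projectors.** At a time $t_0$, let $Q_0=\mathbf 1_{(1/2,\infty)}(\Pi)$. The difference $Q_0-\Pi$ is a bounded function of Π times $\Pi^2-\Pi$, and the factors commute. It therefore maps $L^2$ into every Sobolev space, and every Sobolev space into $L^2$. By interpolation it is smoothing.

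Duhamel's formula now shows that $Q(t)=U(t,t_0)Q_0U(t_0,t)$ differs from $\Pi(t)$ by a smooth family of smoothing operators. Hence $Q$ defines a pure regular state.

If $H_v$ is elliptic and time-independent on an initial interval, uniqueness shows that its positive spectral projector equals Π there modulo smoothing. The same Duhamel argument shows that the in-vacuum is regular.

Finally, applying the construction to the time-independent operator $H_v(t_0)+B$ produces a $(v,B)$-splitting at $t_0$, whether or not $X$ is timelike.

## Appendix B: Proof of Eqs. (19)–(22)

We use two standard results. The integrals are over the unit cosphere bundle, with measure $d\omega\,dV$.

- *Local Weyl law* [22]. If $Z\in\mathrm{OP}^0$ has principal symbol $z$, then
$$\operatorname{Tr}(ZE_\Lambda)=\frac{\Lambda^d}{d(2\pi)^d}\iint\operatorname{tr}z+o(\Lambda^d).$$
- *Birman–Solomyak law* [23]. If $Z\in\mathrm{OP}^{-2}$ is nonnegative with principal symbol $z$, its eigenvalues satisfy
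$$\lim_{j\to\infty} j\,\nu_j^{d/2}=\frac1{d(2\pi)^d}\iint\operatorname{tr}z^{d/2}.$$

For $Z\in\mathrm{OP}^{-2}$, apply the first result to $Z(1+L^2)$ and integrate by parts against $(1+\Lambda^2)^{-1}$. This gives

$$\operatorname{Tr}(ZE_\Lambda)=\frac{\Lambda_d}{(2\pi)^d}\iint\operatorname{tr}z+o(\Lambda_d).\tag{B1}$$

In particular, an operator of order $-1$ with nonzero principal symbol is not Hilbert–Schmidt. Conversely, every operator that gains two Sobolev derivatives is Hilbert–Schmidt, because $d\le3$.

**Part (a).** The operators $C$ and $P$ have the same principal symbol, so $R=C-P\in\mathrm{OP}^{-1}$. Call its symbol $\mathsf r$. Since $P^2=P$, the operator $C^2-C=PR+RP-R+R^2$ is smoothing. At order $-1$ this gives $\{\hat c,\mathsf r\}=0$.

At the time considered, write the evolution equation as

$$i\partial_tC=[H_v+B,P]-[B,P]+[H_v,R].$$

The first commutator has order $-1$ by Eq. (17). The symbols of order zero therefore satisfy

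$$\tfrac i2\,\partial_t\hat c=-\tfrac12[B,\hat c]+2N|\xi|\,\hat c\,\mathsf r.\tag{B2}$$

The time derivative is taken at fixed coordinate components $\xi_i$. By Eq. (7), the frame components obey $\partial_t\xi_a=-\Theta_{ab}\xi_b$. Hence

$$\partial_t\omega=-\Theta\omega+(\omega\cdot\Theta\omega)\,\omega=-Nw,$$

because the trace of Θ cancels and its trace-free part is $NS$. Substituting $\partial_t\hat c=-Nc(w)$ into Eq. (B2) and multiplying by $\hat c$ gives Eq. (19).

**Part (b).** By Eq. (18), $\mathfrak n\in\mathrm{OP}^{-2}$ has principal symbol $\mathsf r^2$. Since $w\perp\omega$, the matrix $J=i\hat c\,c(w)$ is Hermitian, anticommutes with $\hat c$, and satisfies $J^2=|w|^2$. The anticommutation gives $\operatorname{tr}(JB_\perp)=\operatorname{tr}(JB)$. On $|\xi|=1$, therefore,

$$\operatorname{tr}\mathsf r^2=\frac{s|w|^2}{16}+\frac{\operatorname{tr}B_\perp^2}{4N^2}+\frac{\operatorname{tr}(JB)}{4N}.\tag{B3}$$

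Now average over ω. We have $J=\frac i2[\hat c,c(S\omega)]$, whose average is $\frac i{2d}S_{ab}[c(e_a),c(e_b)]$. This vanishes because $S$ is symmetric, so the last term of Eq. (B3) drops out.

For trace-free $S$, the averages of $|S\omega|^2$ and $(\omega\cdot S\omega)^2$ are $|S|^2/d$ and $2|S|^2/[d(d+2)]$. The average of $|w|^2$ is their difference, $|S|^2/(d+2)$.

Applying Eq. (B1) to $f\mathfrak nf$ yields Eqs. (20) and (21), with

$$\kappa_d=\frac{|\mathbb S^{d-1}|}{(2\pi)^d}\,\frac{s}{16(d+2)}.$$

This equals $1/(64\pi)$ for $d=s=2$, and $1/(40\pi^2)$ for $d=3$, $s=4$.

**Part (c).** If $\operatorname{Tr}\mathfrak n$ is finite, part (b) with $f=1$ forces $\varrho=0$. Then $S=0$ and $B_\perp=0$ for all ω, so $B$ is inert. Conversely, these conditions give $\mathsf r=0$. Then $R\in\mathrm{OP}^{-2}$ is Hilbert–Schmidt, and $\mathfrak n$ is trace class by Eq. (18).

**Part (d).** For inert $B$, the symbol of $\mathfrak n$ is $|w|^2/(16|\xi|^2)$ times the $s\times s$ identity. The Birman–Solomyak law gives Eq. (22). ∎

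## Appendix C: Proof of the Criterion for Eq. (24)

Let $Q(t)$ be the pure regular state of Appendix A, and put $Q_+=Q$, $Q_-=1-Q$. Let $R_k=Q(t_k)-P_k$, with symbol $\mathsf r_k$, for $k=1,2$. Then

$$P_2-UP_1U^*=UR_1U^*-R_2.\tag{C1}$$

By Appendix B, $\mathsf r_k\equiv0$ exactly when $S=0$ and $B_k$ is inert at $t_k$. If both symbols vanish, both terms in Eq. (C1) are Hilbert–Schmidt. This proves sufficiency.

For necessity, assume condition (24) and set $b_k=Q_-(t_k)R_kQ_+(t_k)$. Since $U$ intertwines the projectors $Q_\pm$, the operator $b_2-Ub_1U^*$ is Hilbert–Schmidt. The principal symbol of $b_k$ is $\mathsf r_kp$. It is nonzero wherever $\mathsf r_k$ is, because $\mathsf r_k=\mathsf r_kp+(\mathsf r_kp)^\dagger$.

Suppose that $\mathsf r_2\not\equiv0$. The closed set $\{\Phi_+=\Phi_-\}$ has empty interior, and so does its image under $\Phi_+$. We can therefore choose a point $y$ of the cosphere bundle with

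$$\mathsf r_2(y)\ne0,\qquad \Phi_+^{-1}(y)\neq\Phi_-^{-1}(y).$$

Take a scalar symbol ζ of degree zero with $\zeta(y)=1$, supported so close to $y$ that $\zeta\circ\Phi_+$ and $\zeta\circ\Phi_-$ have disjoint supports.

We now use Egorov's argument on each branch. Let $\zeta_\pm(t)$ solve

$$\partial_t\zeta_\pm+\{\lambda_\pm,\zeta_\pm\}=0,\qquad \zeta_\pm(t_2)=\zeta,$$

where braces denote the Poisson bracket. Then $\zeta_\pm(t_1)=\zeta\circ\Phi_\pm$. Put $Z_\pm=Q_\pm\operatorname{Op}(\zeta_\pm)Q_\pm$.

Since $\delta Q_\pm=0$, we have $\delta Z_\pm=Q_\pm\,\delta\!\operatorname{Op}(\zeta_\pm)\,Q_\pm$. Write $\mathsf h$ for the symbol in Eq. (8), and $p_\pm=(1\pm\hat c)/2$. Then $p_\pm[\mathsf h,z]p_\pm=0$ for every matrix $z$, and $p_\pm(\partial\mathsf h)p_\pm=(\partial\lambda_\pm)p_\pm$ for every derivative ∂. The symbol of $\delta Z_\pm$ at order zero is thus

$$i\left(\partial_t\zeta_\pm+\{\lambda_\pm,\zeta_\pm\}\right)p_\pm=0 .$$

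By Duhamel's formula, $Z_\pm(t_2)-UZ_\pm(t_1)U^*$ gains one Sobolev derivative. The operators $b_k$ also gain one derivative. Consequently

$$Z_-(t_2)\,b_2\,Z_+(t_2)-U\,Z_-(t_1)\,b_1\,Z_+(t_1)\,U^*\tag{C2}$$

is the sum of a Hilbert–Schmidt operator and operators that gain two derivatives. It is therefore Hilbert–Schmidt.

The operator $Z_-(t_1)b_1Z_+(t_1)$ has order $-2$, because $\zeta_-(t_1)\zeta_+(t_1)=0$. So the first term of (C2) is Hilbert–Schmidt as well. But that term has order $-1$ and nonzero principal symbol $\zeta^2\mathsf r_2p$, which contradicts Eq. (B1). Hence $\mathsf r_2\equiv0$, and exchanging the two times gives $\mathsf r_1\equiv0$.

For the last assertion of Theorem 3, apply the result to pairs of nearby times, for which the hypothesis on $\Phi_\pm$ always holds. The condition $S\equiv0$ says that $\partial_th$ is proportional to $h$ in coordinates comoving with $X$, which means that the conformal class is constant. The converse is the sufficiency argument above, which does not use the hypothesis on $\Phi_\pm$. ∎
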